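\documentclass[final,3p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}

\title{Green's functions on a fully renormalized lattice: Almost linear effort for the integer quantum Hall transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a method for the Green's function of a disordered tight-binding cylinder of circumference $L$ and length $N$ in a magnetic field. It alternates exact decimation with a controlled truncation until the lattice constant reaches $L/4$, and then applies the recursive Green's function method. We prove that the result is exact for a Hamiltonian that differs from the given one by at most $2\eta$ in norm, and that the mean number of operations is $O[(1+\sigma)NL\ln L\,\ln^4(1/\eta)]$. Here, $\eta$ is the chosen tolerance, and $\sigma$ is the largest mean Corbino conductivity on scales up to $L$. These statements hold for every energy, field, and nonzero disorder strength. At the integer quantum Hall transition, where all proposed scaling scenarios give a finite conductivity, the effort is thus linear in the number of sites up to logarithms. This is to be compared with $NL^3$ for the recursive Green's function method on the original or the once-renormalized lattice, and with $NL^2$ for nested dissection.
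\end{abstract}

\end{frontmatter}

\section{Introduction}

The integer quantum Hall (IQH) transition separates two insulating phases of a disordered two-dimensional electron gas in a perpendicular magnetic field \cite{EveM08}. In the conventional picture, the localization length diverges as $|E-E_\mathrm{c}|^{-\nu}$ when the energy $E$ approaches the critical energy $E_\mathrm{c}$ of a Landau band. Most of what is known about $\nu$ comes from finite-size scaling, often of the smallest Lyapunov exponent of long cylinders.

Slevin and Ohtsuki \cite{SleO09} obtained $\nu\approx2.59$ for the Chalker-Coddington network \cite{ChaC88}, and a later analysis of its conductance gave $\nu=2.609(7)$ \cite{DreSG22}. For a tight-binding lattice, Puschmann and Vojta \cite{PusV21} found $\nu=2.60(2)$ with a leading irrelevant exponent of only $y=0.31(3)$. In contrast, a structurally disordered network gave $\nu=2.37(2)$ \cite{GruKN17}, and Zirnbauer \cite{Zir19} has argued that the scaling is marginal, so that all measured exponents are effective ones. The corrections to scaling remain under discussion \cite{DreSG21,SleO23}. Because they decay so slowly, progress depends on how the numerical effort grows with the system size.

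For a cylinder of circumference $L$ and length $N$, the transfer-matrix and recursive Green's function methods \cite{MacK83} need of order $NL^3$ operations. Puschmann and Vojta \cite{PusV21} gained a factor of four by first removing one sublattice with Aoki's decimation \cite{Aok80}. They did not iterate this step because it generates bonds of increasing range. Decimating in the order of nested dissection \cite{Geo73} lowers the effort to $NL^2$. Dresselhaus \textit{et al.} \cite{DreSG21} reached linear sizes of order $10^4$ with a scheme of this type, which joins the scattering matrices of four blocks at a time. It is the best scaling we know of for the IQH problem. Any further gain requires discarding variables.

Numerical analysis offers ways to do so. Bebendorf and Hackbusch \cite{BebH03} proved that Green's functions of elliptic operators have blocks of low numerical rank. Ho and Ying \cite{HoY16} combined nested dissection with a compression of the cell edges. They conjectured linear effort for operators that are not highly indefinite. Chen, Hou, and Wang \cite{CheHW21,CheHW21b} analyzed edge bases obtained from singular value decompositions on a single coarse mesh, which for wave problems has to resolve the wavelength. Related truncations are used for Gaussian fermionic tensor networks \cite{SchB19}. These results do not cover an electron inside an energy band in a sample many wavelengths across. Indeed, for freely propagating waves the ranks grow like a power of the number of wavelengths \cite{EngZ18}.

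In this paper, we show that disorder removes this obstacle, and that the dc conductivity measures to what extent. We iterate the renormalization up to the scale $L$, keeping on each cell edge only the states that couple to its surroundings. The scheme follows the pattern of Refs.~\cite{HoY16,CheHW21}, and the nested rings in its analysis are borrowed from Ref.~\cite{BebH03}. Our contribution is a proof that an edge of length $\ell$ needs only about $(1+\sigma)^{1/3}\ell^{2/3}$ states, up to logarithms, together with an error bound for the complete multilevel calculation. The effort per lattice site is therefore at most $1+\sigma$ times logarithms, where $\sigma$ is a mean conductivity defined below. The bound itself requires no scaling hypothesis. To conclude that it is almost linear at the IQH transition, we use one physical input that we do not prove, namely that the critical conductivity is finite. Our work is analytical. We report no simulations and no new value of $\nu$.

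Section \ref{sec:model} defines the model, the renormalized lattice, and the conductivity. Section \ref{sec:results} states the bounds on accuracy and effort, derives them, and applies them to the Lyapunov exponent. Section \ref{sec:summary} discusses their consequences and limitations.

\section{Model \& Methods}\label{sec:model}

\subsection{Tight-binding model}

We study the Hamiltonian of Ref.~\cite{PusV21},
\begin{equation}
\m H=\sum_j u_j|j\rangle\!\langle j|+\sum_{\langle j,j'\rangle}t_{jj'}|j\rangle\!\langle j'|\;,
\end{equation}
on the square lattice $1\le x\le N$, $y\in\mathbb Z/L\mathbb Z$. The potentials $u_j$ are independent and uniform on $[-W/2,W/2]$ with $W>0$. The nearest-neighbor elements $t_{jj'}=t_{j'j}^*$ have unit magnitude and arbitrary fixed Peierls phases. We take $|E|\le4+W/2$, which covers the entire spectrum. To keep the geometry simple, we let $L\ge8$ be a power of two and $N+1\ge L$ a multiple of $L/4$.

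The task is to solve $(E-\m H)\psi=f$ for a given source $f$. We work with
\begin{equation}
\m A=z-\m H\;,\qquad z=E+i\eta\;,\qquad 0<\eta\le\min(L^{-2},\eta_0)\;.\label{eq:A}
\end{equation}
Throughout, $C$ denotes constants that depend on $W$ only and may change from line to line. The constant $\eta_0>0$ also depends on $W$ only. It is chosen small enough that factors $C\ln L$ can be absorbed in $\eta^{-1/2}$. Angular brackets denote disorder averages, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_\mathrm F$ is the Frobenius norm. Subscripts denote restrictions to sets of sites.

We call a matrix $\m M$ dissipative if $\Imag\m M=(\m M-\m M^\dagger)/2i\ge\eta$. This implies $\|\m M^{-1}\|\le1/\eta$. Projecting onto a subspace preserves dissipativity. So does exact elimination of variables, because $v^\dagger\m Sv=\hat v^\dagger\m M\hat v$, where $\m S$ is the Schur complement and $\hat v$ extends $v$ by the solution for the eliminated variables. Since $\m A$ is dissipative and $\|\m A\|\le C$, all matrices inverted in our method are nonsingular, and the Schur complements of $\m A$ have norm at most $C/\eta$.

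\subsection{Renormalized lattice}\label{sec:ren}

The lattice of level $k=0,1,\dots,k_*$ has lattice constant $\ell=2^k$, with $\ell_*=2^{k_*}=L/4$. It consists of the lines on which $x$ or $y$ is a multiple of $\ell$. The lines $x=0$ and $x=N+1$ carry no variables. We call the crossing points \emph{vertices}, the $\ell-1$ sites between two adjacent vertices an \emph{edge}, and the $(\ell-1)^2$ sites enclosed by four edges a \emph{cell}. At level 0, every site is a vertex. For an edge $e$, the set $D_e$ consists of $e$ and its two adjacent cells. The sites outside $D_e$ that are adjacent to it form the set $\partial e$. It contains at most six edges and the two end vertices of $e$.

Each edge will be assigned a space $\mathcal U_e$ of retained states. An edge of level $k$ consists of two edges $e',e''$ of level $k-1$ and the vertex $j$ between them. It thus inherits the space
\begin{equation}
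\mathcal C_e=\mathcal U_{e'}\oplus\mathbb C|j\rangle\oplus\mathcal U_{e''}\;.
\end{equation}
Starting from $\m A$ and $f$, we perform two operations for each $k=1,\dots,k_*$.

The first is a decimation. In each cell of level $k$, we eliminate exactly the variables that are still present, namely the central vertex and the four spaces $\mathcal U$ of level $k-1$ attached to it. This gives a matrix $\m A^{(k)}$ and a source $f^{(k)}$ on the vertices and the spaces $\mathcal C_e$ of level $k$. Two variables are coupled only if they border on a common cell. The equation for edge $e$ therefore reads
\begin{equation}
\psi_e=\m X_e\psi_{\partial e}+\psi_e^0\;,\qquad
\m X_e=-\big[\m A^{(k)}_{ee}\big]^{-1}\m A^{(k)}_{e,\partial e}\;,\qquad
\psi_e^0=\big[\m A^{(k)}_{ee}\big]^{-1}f^{(k)}_e\;.\label{eq:X}
\end{equation}
We define $\m X'_e$ in the same way, with $\m A^{(k)}$ replaced by its adjoint.

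The second operation is a truncation. We let $\mathcal U_e\subset\mathcal C_e$ be the span of $\psi_e^0$ and of all left singular vectors of $\m X_e$ and $\m X'_e$ whose singular values exceed
\begin{equation}
\delta=\eta^9\;.
\end{equation}
After all $\mathcal U_e$ of level $k$ have been found, we project $\m A^{(k)}$ and $f^{(k)}$ onto them, using orthonormal bases. The vertices are always kept. The basis of $\mathcal U_e$ is stored through its coefficients in $\mathcal C_e$ and is never expanded in lattice sites.

The renormalized system is again a square lattice with couplings inside single cells. Long bonds do not proliferate, and the procedure can be iterated. The price is that an edge now carries $r_e=\dim\mathcal U_e$ orbitals.

\subsection{Recursive Green's function approach}\label{sec:RGF}

At level $k_*$, only four cells remain around the circumference. We divide the cylinder into blocks $(s-1)\ell_*<x\le s\ell_*$ and denote the projector onto block $s$ by $\m P_s$. Each block contains at most eight edges and four vertices, and the renormalized matrix $\tilde{\m A}$ is block-tridiagonal. With $\tilde f$ the renormalized source, the usual recursion \cite{MacK83} reads
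\begin{equation}
\begin{aligned}
\m G_s&=\big[\tilde{\m A}_{ss}-\tilde{\m A}_{s,s-1}\m G_{s-1}\tilde{\m A}_{s-1,s}\big]^{-1}\;,\\
\hat f_s&=\tilde f_s-\tilde{\m A}_{s,s-1}\m G_{s-1}\hat f_{s-1}\;,\qquad
\tilde\psi_s=\m G_s\big(\hat f_s-\tilde{\m A}_{s,s+1}\tilde\psi_{s+1}\big)\;.
\end{aligned}\label{eq:RGF}
\end{equation}
Substituting back through the levels yields a wave function $\tilde\psi$ on the original lattice. This is the output of the method.

For the analysis, we describe $\tilde\psi$ in a second way. Let $\mathcal F_k$ be the space of wave functions whose restriction to every edge $e$ of level at most $k$ lies in $\mathcal U_e$. Any two edges are nested or disjoint, so $\mathcal F_k$ is an orthogonal sum of spaces $\mathcal U_e$ and single sites. The spaces decrease with $k$, and $\mathcal F_0$ is the full Hilbert space. A truncation acts only on variables that have not yet been eliminated, so it commutes with the earlier decimations. Hence $\m A^{(k)}$ is a Schur complement of $\m A$ projected onto $\mathcal F_{k-1}$, and $\tilde\psi$ is the unique solution of
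\begin{equation}
\tilde\psi\in\mathcal F_{k_*}\;,\qquad f-\m A\tilde\psi\perp\mathcal F_{k_*}\;.\label{eq:galerkin}
\end{equation}

We measure the effort by the number $\mathcal N$ of arithmetic operations, assuming exact arithmetic. As is customary, a product, inversion, or singular value decomposition of matrices of dimension $d$ counts as $O(d^3)$. Every step above involves a bounded number of edges and vertices, and every edge takes part in a bounded number of steps. Therefore,
\begin{equation}
\mathcal N\le CNL+C\sum_{k=1}^{k_*}\ \sum_{e\text{ of level }k}(1+r_e^3)\;.\label{eq:count}
\end{equation}
There are at most $2(N+1)L/\ell^2$ edges at each level.

\subsection{Corbino conductivity}\label{sec:sigma}

Let $B(\rho)$ be a square of $(2\rho+1)^2$ sites. We consider concentric rings $T=B(\rho+w)\setminus B(\rho)$ with $1\le w\le\rho$. The inner rim is crossed by $p=8\rho+4$ bonds. We replace every bond that leaves $T$ by an ideal lead with self-energy $-i$. The matrices $\m V_\mathrm{in}$ and $\m V_\mathrm{out}$ have one column for each inner or outer bond, respectively. This column is the state $|j\rangle$ at the end of the bond that lies in $T$. With $\m V=(\m V_\mathrm{in},\m V_\mathrm{out})$, the Green's function, transmission matrix, and Landauer conductance (in units of $e^2/h$) are \cite{FisL81}
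\begin{equation}
\m G_T(z)=\big(z-\m H_T+i\m V\m V^\dagger\big)^{-1}\;,\qquad
\boldsymbol\tau(z)=2\m V_\mathrm{in}^\dagger\m G_T(z)\m V_\mathrm{out}\;,\qquad
g=\|\boldsymbol\tau(E)\|_\mathrm F^2\;.
\end{equation}
The inverse exists almost surely at real energy, since the determinant is a nonzero polynomial in the potentials. Any Green's function $\m G$ of this form obeys the Ward identity
\begin{equation}
-\Imag\m G=\m G^\dagger(\Imag z+\m V\m V^\dagger)\m G=\m G(\Imag z+\m V\m V^\dagger)\m G^\dagger\;.\label{eq:ward}
\end{equation}
It shows that the scattering matrix $\m I-2i\m V^\dagger\m G\m V$ is unitary at $z=E$ and a contraction at $z=E+i\eta$. In the latter case, it also gives $\|\m G\m V\|,\|\m V^\dagger\m G\|\le\eta^{-1/2}$. Reversing the field, $\m H\to\m H^*$, transposes the scattering matrix, so unitarity implies that $g$ is unchanged.

We define the conductivity
\begin{equation}
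\sigma=\max_T\ \frac wp\,\langle g\rangle\;,\label{eq:sigma}
\end{equation}
where the maximum runs over all rings that, together with their adjacent sites, fit into the cylinder without wrapping around it. Since $g\le p$, we always have $\sigma\le L/4$. Growth in proportion to $L$ corresponds to ballistic transport, whereas Ohm's law corresponds to bounded $\sigma$. The Corbino geometry has no edge states connecting the leads, so $\sigma$ measures longitudinal transport. The critical conductivity of the IQH transition is found to be about $0.6$ on tight-binding lattices \cite{SchM05}, and it equals $2/\pi$ in the marginal scenario \cite{Zir19,DreSG21}. In both pictures, $\sigma$ remains bounded as $L\to\infty$.

\section{Results}\label{sec:results}

We will establish the following two statements for any source $f$ and any $\eta$ obeying eq.~(\ref{eq:A}). First, for every disorder realization, the output satisfies
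\begin{equation}
(E-\m H+\m\Delta)\tilde\psi=f\;,\qquad\|\m\Delta\|\le2\eta\;,\qquad
\m P_s\m\Delta\m P_{s'}=0\ \text{ for }|s-s'|>1\;,\label{eq:main1}
\end{equation}
with some matrix $\m\Delta$, which need not be Hermitian. Second, the effort obeys
\begin{equation}
\langle\mathcal N\rangle\le C\,(1+\sigma)\,NL\,\ln L\,\ln^4(1/\eta)\;,\label{eq:main2}
\end{equation}
and $\mathcal N\le CNL^2$ for every realization. The method does not need to know $\sigma$.

We derive eq.~(\ref{eq:main1}) in Sec.~\ref{sec:acc} and eq.~(\ref{eq:main2}) in Secs.~\ref{sec:ring} to \ref{sec:effort}. Section \ref{sec:lyap} turns to the Lyapunov exponent.

\subsection{Accuracy of the renormalized lattice}\label{sec:acc}

We begin with a local estimate. Let $\Omega$ be either a cell of level $k+1$, or a slab between two lines $x=\mathrm{const}$ of the final lattice, in which case we set $k=k_*$. On the adjacent sites $\partial\Omega$, we prescribe the values $b$ of some function in $\mathcal F_k$. The source $f_\Omega$ is either the restriction of $f$ or zero. The local problem is
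\begin{equation}
\m A_\Omega\psi=\chi\;,\qquad\chi=f_\Omega-\m A_{\Omega,\partial\Omega}\,b\;.
\end{equation}
For $0\le l\le k$, let $\psi^{(l)}$ solve this problem projected onto the part $\mathcal F_l(\Omega)$ of $\mathcal F_l$ that is supported in $\Omega$. Then $\psi^{(0)}$ is the exact solution. By dissipativity, $\|\psi^{(l)}\|\le C\beta/\eta$ with $\beta=\|f_\Omega\|+\|b\|$.

If an edge $e$ of level $l$ lies in $\Omega$, so does $D_e$. The function $\psi^{(l-1)}$, extended by $b$, therefore obeys eq.~(\ref{eq:X}), without the term $\psi^0_e$ if the source is zero. By the choice of $\mathcal U_e$, its restriction to $e$ lies within a distance $\delta\|\psi^{(l-1)}_{\partial e}\|$ of $\mathcal U_e$. Each site belongs to at most six sets $\partial e$ of a given level. Summing the squared distances, we find a $v\in\mathcal F_l(\Omega)$ with $\|\psi^{(l-1)}-v\|\le C\delta\beta/\eta$.

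Now put $d=\psi^{(l-1)}-\psi^{(l)}$. Since $\m A_\Omega d$ is orthogonal to $\mathcal F_l(\Omega)$, the standard argument of C\'ea gives
\begin{equation}
\eta\|d\|^2\le|d^\dagger\m A_\Omega d|=|(\psi^{(l-1)}-v)^\dagger\m A_\Omega d|\le C\delta\beta\eta^{-1}\|d\|\;.
\end{equation}
The errors of the different levels add, and there are fewer than $\log_2L$ levels. The residual thus satisfies
\begin{equation}
\|\chi-\m A_\Omega\psi^{(k)}\|\le C\,k\,\delta\,\eta^{-2}\beta\le\eta^6\big(\|f_\Omega\|+\|b\|\big)\;.\label{eq:residual}
\end{equation}
Because $\mathcal U_e$ also contains the leading singular vectors of $\m X'_e$, the same estimate holds for $\m A^\dagger$ with zero source.

We apply this to the slabs $\Omega_s$ given by $(s-1)\ell_*<x<(s+1)\ell_*$, cut off at the end of the sample. By eq.~(\ref{eq:galerkin}), $\tilde\psi$ solves the projected local problem on $\Omega_s$ with its own boundary values. Let $\varrho=f-\m A\tilde\psi$ and $\bar{\m P}_s=\m P_{s-1}+\m P_s+\m P_{s+1}$. Inserting $\|f_{\Omega_s}\|\le\|\varrho_{\Omega_s}\|+C\|\bar{\m P}_s\tilde\psi\|$ into eq.~(\ref{eq:residual}) yields $\|\m P_s\varrho\|\le\|\varrho_{\Omega_s}\|\le C\eta^6\|\bar{\m P}_s\tilde\psi\|$. We define
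\begin{equation}
\m\Delta=i\eta+\sum_s\frac{(\m P_s\varrho)(\bar{\m P}_s\tilde\psi)^\dagger}{\|\bar{\m P}_s\tilde\psi\|^2}\;,\label{eq:Delta}
\end{equation}
omitting terms with a vanishing denominator. The sum maps $\tilde\psi$ to $\varrho$. It is block-tridiagonal, and its norm is at most $C\eta^6\le\eta$. This proves eq.~(\ref{eq:main1}).

\subsection{States transmitted by one ring}\label{sec:ring}

Let $n(\m M;\theta)$ be the number of singular values of $\m M$ that exceed $\theta$. It equals the smallest rank of a matrix within a distance $\theta$ of $\m M$. Consequently,
\begin{equation}
n(\m M_1+\m M_2;\theta_1+\theta_2),\ \ n(\m M_1\m M_2;\theta_1\theta_2)\ \le\ n(\m M_1;\theta_1)+n(\m M_2;\theta_2)\;.\label{eq:fan}
\end{equation}
A small conductance means that a ring has few open channels. However, resonances in the enclosed region can amplify weakly transmitted waves. We have to count both.

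We count the resonances with a version of Wegner's estimate \cite{Weg81}. Let $\m G=[\m M_0-\diag(u)]^{-1}$, where $\m M_0$ is dissipative and nonrandom. Each diagonal element has the form $G_{jj}=1/(\zeta-u_j)$, where $\Imag\zeta>0$ and $\zeta$ does not depend on $u_j$. Integrating the Lorentzian over $u_j$ gives
\begin{equation}
\langle-\Imag G_{jj}\rangle\le\pi/W\;.\label{eq:average}
\end{equation}
Now take a set $\Pi$ of $q$ sites and fix the potentials outside it. Then $\m G_{\Pi\Pi}=\m M^{-1}$, where $\m M$ is a fixed dissipative Schur complement minus $\diag(u_\Pi)$. If $\m M$ has $n$ singular values below $1/a$, then $\m M+i/a$ has at least $n$ below $2/a$. Using $\Imag(\m M+i/a)\ge1/a$, we obtain
\begin{equation}
n(\m G_{\Pi\Pi};a)\le\frac4{a^2}\big\|(\m M+i/a)^{-1}\big\|_\mathrm F^2\le-\frac4a\Tr\Imag(\m M+i/a)^{-1}\;.
\end{equation}
By eq.~(\ref{eq:average}), the average over $u_\Pi$ is at most $4\pi q/(Wa)$. Changing one potential changes $\m M$ by a matrix of rank one, and hence the count by at most one. McDiarmid's inequality \cite{McD89} states that a function of $q$ independent variables with this property exceeds its mean by more than $t$ with probability at most $\exp(-2t^2/q)$. Thus,
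\begin{equation}
n(\m G_{\Pi\Pi};a)\le\frac{4\pi q}{Wa}+Z_a\;,\qquad Z_a\ge0\;,\qquad\langle Z_a^3\rangle\le Cq^{3/2}\;.\label{eq:wegner}
\end{equation}

Next, we introduce incoming amplitudes. For a square $B$, let $\m V_B$ have the column $|j\rangle$ for each bond $(j,j')$ with $j\in B$ and $j'\notin B$. Define $\alpha_B(j,j')=t_{jj'}\psi_{j'}+i\psi_j$. If $\m A\psi=0$ on $B$, then
\begin{equation}
\psi_B=\m G_B\m V_B\alpha_B\;,\qquad\m G_B=\big(z-\m H_B+i\m V_B\m V_B^\dagger\big)^{-1}\;.\label{eq:interior}
\end{equation}
Consider a ring $T=B\setminus B'$, for which $\m V_\mathrm{out}=\m V_B$. Let $\m\Theta$ be the diagonal unitary matrix of the $t_{jj'}$ on the inner rim, and set
\begin{equation}
\m K=\m\Theta\m V_\mathrm{in}^\dagger+i\m V_{B'}^\dagger\;,\qquad\m J=i\m V_\mathrm{in}+\m V_{B'}\m\Theta\;.
\end{equation}
Both matrices have norm at most $\sqrt3$. They involve only the set $\Pi$ of at most $2p$ sites next to the inner rim. Since $\alpha_{B'}=\m K\psi_B$, the amplitudes are related by $\alpha_{B'}=\m Y\alpha_B$ with $\m Y=\m K\m G_B\m V_B$.

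To factorize $\m Y$, extend $\phi=\m G_T(z)\m V_\mathrm{out}\alpha$ by zero to $B'$. Direct substitution gives $\m G_B^{-1}\phi=\m V_B\alpha-\m J\m V_\mathrm{in}^\dagger\phi$ and $\m K\phi=\m\Theta\m V_\mathrm{in}^\dagger\phi$. It follows that
\begin{equation}
\m Y=\tfrac12\big(\m\Theta+\m K\m G_B\m J\big)\,\boldsymbol\tau(z)\;.\label{eq:factor}
\end{equation}
Let $\hat g=\max(1,\|\boldsymbol\tau(z)\|_\mathrm F^2)$, so that $1\le\hat g\le p$ and $n(\boldsymbol\tau;\theta)\le\hat g/\theta^2$. For every $a\ge1$, we have $1+3a\le4a$. Equations (\ref{eq:fan}), (\ref{eq:wegner}), and (\ref{eq:factor}) then imply
\begin{equation}
n(\m Y;\tfrac12)\le n\big((\m G_B)_{\Pi\Pi};a\big)+n\Big(\boldsymbol\tau(z);\frac1{4a}\Big)\le\frac{8\pi p}{Wa}+Z_a+16a^2\hat g\;.\label{eq:balance}
\end{equation}
This holds for all $a$ simultaneously, so we may choose $a$ separately for each realization. We take the largest power of two not exceeding $(p/\hat g)^{1/3}$ and find
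\begin{equation}
n(\m Y;\tfrac12)\le C(p^2\hat g)^{1/3}+\max_aZ_a\;,
\end{equation}
where the maximum runs over the powers of two between 1 and $p^{1/3}$. Its third moment is at most $Cp^{3/2}\ln p\le Cp^2$. The cube of the first term is linear in $\hat g$. For this reason, we need neither higher moments of the conductance nor its independence from the resonances.

Finally, we relate $\hat g$ to the conductance at real energy. The resolvent identity gives $\boldsymbol\tau(z)-\boldsymbol\tau(E)=-2i\eta\m V_\mathrm{in}^\dagger\m G_T(z)\m G_T(E)\m V_\mathrm{out}$. With eq.~(\ref{eq:ward}), we obtain
\begin{equation}
\big\langle\|\boldsymbol\tau(z)-\boldsymbol\tau(E)\|_\mathrm F^2\big\rangle\le4\eta\big\langle-\Tr\Imag\m G_T(E)\big\rangle\le4\pi\eta L^2/W\le C\;.
\end{equation}
Here, eq.~(\ref{eq:average}) extends to real energy by Fatou's lemma. Hence $\langle\hat g\rangle\le C(1+\langle g\rangle)$, and we arrive at the central estimate
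\begin{equation}
\big\langle n(\m Y;\tfrac12)^3\big\rangle\le C\,p^2\,\big(1+\langle g\rangle\big)\;.\label{eq:ring}
\end{equation}

\subsection{States on one edge}\label{sec:edge}

Let $\m X_e^\mathrm{ex}$ be the untruncated counterpart of $\m X_e$. It maps arbitrary values $b$ on $\partial e$ to the values on $e$ of the solution of $\m A\psi=0$ in $D_e$. This solution obeys $\|\psi_{D_e}\|\le C\|b\|/\eta$. We claim that
\begin{equation}
\big\langle n(\m X_e^\mathrm{ex};\eta^{12})^3\big\rangle\le C(1+\sigma)\,m^4\ell^2\;,\qquad m=\lceil14\log_2(1/\eta)\rceil\;.\label{eq:edge}
\end{equation}
This is trivial for $\ell\le4$. For $\ell\ge8$, we choose local coordinates in which $e$ is the set $x=0$, $0<y<\ell$, and $D_e$ is the set $|x|<\ell$, $0<y<\ell$. We cover $e$ by the segments $2R<y\le4R$ with $R=1,2,4,\dots,\ell/8$, their mirror images about $y=\ell/2$, and four single sites. The midpoint is assigned to only one segment.

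A segment with $R<m$ contributes a rank of at most $2R\le2m^{1/3}R^{2/3}$. For $R\ge m$, we set $w=\lfloor R/m\rfloor\ge R/(2m)$ and draw the squares $B_\mu=B(R+\mu w)$, $\mu=0,\dots,m$, around the site $(0,3R)$. The smallest square contains the segment. The largest lies in $D_e$, together with its adjacent sites. With $\m Y_\mu$ the matrix of the ring $B_\mu\setminus B_{\mu-1}$, eq.~(\ref{eq:interior}) gives
\begin{equation}
\psi_{B_0}=\m G_{B_0}\m V_{B_0}\,\m Y_1\m Y_2\cdots\m Y_m\,\alpha_{B_m}\;.
\end{equation}
We have $\|\m G_{B_0}\m V_{B_0}\|\le\eta^{-1/2}$, $\|\alpha_{B_m}\|\le C\|b\|/\eta$, and $2^{-m}\le\eta^{14}$. By eq.~(\ref{eq:fan}), the rows of $\m X_e^\mathrm{ex}$ that belong to the segment therefore have at most $\sum_\mu n(\m Y_\mu;\frac12)$ singular values above $C\eta^{25/2}$.

Each ring has $p\le20R$ and thus $\langle g\rangle\le\sigma p/w\le40m\sigma$. Equation (\ref{eq:ring}) and Minkowski's inequality, which requires no independence, yield
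\begin{equation}
\Big\langle\Big[\sum_\mu n(\m Y_\mu;\tfrac12)\Big]^3\Big\rangle^{1/3}\le C(1+\sigma)^{1/3}m^{4/3}R^{2/3}\;.
\end{equation}
We now add the segments, of which there are at most $2\log_2L$. Their thresholds sum to less than $\eta^{12}$, and the sum of $R^{2/3}$ is a geometric series bounded by $C\ell^{2/3}$. A second use of Minkowski's inequality proves eq.~(\ref{eq:edge}).

The corresponding matrix for $\m A^\dagger$ is the complex conjugate of $\m X_e^\mathrm{ex}$ for the reversed field. As $\sigma$ is even in the field, it obeys the same bound.

\subsection{Numerical effort}\label{sec:effort}

The method works with $\m X_e$ rather than $\m X_e^\mathrm{ex}$. We must exclude the possibility that errors from the lower levels create additional singular values above $\delta$. This is the reason for retaining the singular vectors of both $\m X_e$ and $\m X'_e$, which makes the error of the renormalized couplings quadratic.

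Let $\m S$ be the exact Schur complement of $\m A$ on all sites of the level-$k$ lattice. For a cell $\Omega$ of this level, let $\tilde{\m G}_\Omega$ be the inverse of $\m A_\Omega$ projected onto $\mathcal F_{k-1}(\Omega)$, extended by zero on the orthogonal complement. Take unit vectors $b'\in\mathcal C_e$ and $b$ in the space of level-$k$ variables on $\partial e$. With $\chi=-\m A_{\Omega,\partial\Omega}b$ and $\chi'=-(\m A^\dagger)_{\Omega,\partial\Omega}b'$, we have
\begin{equation}
b'^\dagger\big(\m A^{(k)}-\m S\big)b=\sum_\Omega\chi'^\dagger\big(\m A_\Omega^{-1}-\tilde{\m G}_\Omega\big)\chi
=\sum_\Omega\big(\chi'-\m A_\Omega^\dagger\tilde{\m G}_\Omega^\dagger\chi'\big)^\dagger\m A_\Omega^{-1}\big(\chi-\m A_\Omega\tilde{\m G}_\Omega\chi\big)\;.
\end{equation}
The sums run over the two cells adjacent to $e$, and the second equality uses $\tilde{\m G}_\Omega\m A_\Omega\tilde{\m G}_\Omega=\tilde{\m G}_\Omega$. The two outer factors on the right are residuals. By eq.~(\ref{eq:residual}), each has norm at most $\eta^6$. Thus $\m A^{(k)}_{e,\partial e}$ differs from a projection of $\m S_{e,\partial e}$ by at most $2\eta^{11}$.

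We also know that $\|[\m A^{(k)}_{ee}]^{-1}\|\le1/\eta$ and that $\m S_{e,\partial e}=-\m S_{ee}\m X_e^\mathrm{ex}$ with $\|\m S_{ee}\|\le C/\eta$. Since projections do not increase singular values,
\begin{equation}
n(\m X_e;\eta^9)\le n\big(\m A^{(k)}_{e,\partial e};\eta^{10}\big)\le n\big(\m S_{e,\partial e};\tfrac12\eta^{10}\big)\le n\big(\m X_e^\mathrm{ex};\eta^{12}\big)\;.
\end{equation}
The same chain holds for $\m X'_e$. Because $r_e\le1+n(\m X_e;\delta)+n(\m X'_e;\delta)$, eq.~(\ref{eq:edge}) gives
\begin{equation}
\langle r_e^3\rangle\le C(1+\sigma)\,\ell^2\ln^4(1/\eta)\;.\label{eq:rank}
\end{equation}
In eq.~(\ref{eq:count}), the factor $\ell^2$ cancels against the density of edges. Each level thus costs at most $C(1+\sigma)NL\ln^4(1/\eta)$ on average, and summing over the levels proves eq.~(\ref{eq:main2}). The trivial bound $r_e<\ell$ gives $\mathcal N\le CNL^2$ for every realization.

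\subsection{Lyapunov exponent}\label{sec:lyap}

Let $\m G=(E-\m H)^{-1}$ be the Green's function at real energy. We place the source $f$ on the first layer and a detector $h$ on the last one. The exact and the computed finite-length exponents are
\begin{equation}
\gamma_N=-\frac1N\ln|h^\dagger\m Gf|\;,\qquad\tilde\gamma_N=-\frac1N\ln|h^\dagger\tilde\psi|\;.
\end{equation}
If $f$ and $h$ have independent standard complex Gaussian entries, $\gamma_N$ is equivalent to the usual estimator $-\frac1{2N}\ln\|\m G_{N1}\|_\mathrm F^2$, where $\m G_{N1}$ is the block between the end layers. Indeed, $|h^\dagger\m Gf|^2/\|\m G_{N1}\|^2_\mathrm F$ is distributed like $|\zeta_0|^2\sum_i\omega_i|\zeta_i|^2$, with independent standard complex Gaussians $\zeta_i$ and weights $\omega_i\ge0$ that sum to one. By concavity, the mean logarithm of this ratio lies between $-2c$ and $-c$, where $c$ is Euler's constant. Averaged over $f$ and $h$, the two estimators thus differ by less than $1/N$.

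Equation (\ref{eq:main1}) implies $h^\dagger\m Gf-h^\dagger\tilde\psi=(\m Gh)^\dagger\m\Delta\tilde\psi$. Since $\m\Delta$ couples neighboring blocks only, we obtain
\begin{equation}
|\tilde\gamma_N-\gamma_N|\le\frac{4\eta\kappa}N\quad\text{if }\eta\kappa\le\frac14\;,\qquad
\kappa=\sum_{|s-s'|\le1}\frac{\|\m P_s\m Gh\|\,\|\m P_{s'}\tilde\psi\|}{|h^\dagger\tilde\psi|}\;.\label{eq:kappa}
\end{equation}
The condition number $\kappa$ compares the product of the amplitudes arriving from the two ends with the amplitude across the whole sample. The exponential decay along the cylinder cancels in this ratio. We therefore expect $\kappa$ to grow only like a power of $N$ and $L$ at criticality, but we have not proved this.

A guarantee that does not involve $\kappa$ follows from Wegner's bound \cite{Weg81}, according to which the mean number of eigenvalues in an interval $I$ is at most $NL|I|/W$. For $0<\epsilon<1$, it gives $\|\m G\|\le M=2NL/(W\epsilon)$ with probability at least $1-\epsilon$. If also $\eta\le1/(4M)$, eq.~(\ref{eq:main1}) yields $\|\tilde\psi\|\le2M\|f\|$ and $\|\tilde\psi-\m Gf\|\le4\eta M^2\|f\|$. Given any $\lambda>0$, we choose
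\begin{equation}
\eta=\min\Big(\eta_0,\ \frac1{L^2},\ \frac1{4M},\ \frac{\epsilon\,e^{-\lambda}}{8M^2\|f\|\|h\|}\Big)\;.
\end{equation}
Outside an event of probability $\epsilon$, every sample with $N\gamma_N\le\lambda$ then has $|\tilde\gamma_N-\gamma_N|\le\epsilon/N$. For $\|f\|\|h\|$ of order $L$, the effort is
\begin{equation}
\langle\mathcal N\rangle\le C(1+\sigma)\,NL\,\ln L\,\big[\lambda+\ln(N/\epsilon)\big]^4\;.\label{eq:lyapcost}
\end{equation}
Near the transition, $N\gamma_N$ equals $\Gamma N/L$ up to boundary terms and fluctuations, where the dimensionless Lyapunov exponent $\Gamma$ is of order one. Equation (\ref{eq:lyapcost}) is then almost linear for any aspect ratio that grows at most like a power of $\ln L$. For still longer cylinders, eq.~(\ref{eq:kappa}) is the relevant bound.

The statistical variance of $\Gamma$ scales as $L$ divided by the total simulated length \cite{PusV21}. A fixed statistical error therefore requires a total area proportional to $L^2$. Table \ref{tab:effort} compares the resulting efforts.

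\begin{table}[t]
\centering
\caption{Scaling of the effort with conventional dense linear algebra. The last row follows from eq.~(\ref{eq:main2}) for bounded $\sigma$ and a tolerance $\eta$ that is a fixed power of $1/N$. The last column refers to a fixed aspect ratio and a fixed statistical error of $\Gamma$.}
\label{tab:effort}
\begin{tabular}{l|c|c}
method & one cylinder & one value of $\Gamma$\\\hline
recursive Green's function \cite{MacK83} & $NL^3$ & $L^4$\\
once-renormalized lattice \cite{PusV21} & $NL^3/4$ & $L^4/4$\\
nested dissection \cite{Geo73,DreSG21} & $NL^2$ & $L^3$\\
fully renormalized lattice & $NL\ln L\,\ln^4N$ & $L^2\ln^5L$
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:summary}

We have extended the single renormalization step of Ref.~\cite{PusV21} to all length scales of the cylinder. The resulting method has a controlled error for every disorder realization, and its mean effort per site is bounded by the conductivity times logarithms. If the conductivity is bounded, as both the conventional and the marginal theory of the IQH transition predict, the constant gain of Ref.~\cite{PusV21} becomes a gain of $L^2$, up to logarithms. The gain over nested dissection is a factor $L$, again up to logarithms. Only these logarithms can still be improved by a method that reads all $NL$ potentials. Much less than a bounded conductivity suffices for an improvement: if $\sigma$ grows no faster than $L^a$ with $a<1$, the effort is $NL^{1+a}$ times logarithms. In no case does it exceed that of nested dissection by more than a constant factor.

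The result has limitations. We know of no mathematical proof that $\sigma$ is bounded at the IQH transition. A recent preprint on localization in two dimensions \cite{OAI26} also works with absorbing leads, but it treats zero field. Moreover, eq.~(\ref{eq:main2}) is an asymptotic bound, and it does not say at which size the method becomes faster in practice. The threshold $\delta=\eta^9$ comes from worst-case estimates and would require extended precision, and we have not analyzed rounding errors. An implementation is not tied to this threshold, however. For any $\delta$, the residual $\varrho$ can be computed in $O(NL)$ operations, and eq.~(\ref{eq:Delta}) turns it into a rigorous bound on $\m\Delta$ for the sample at hand.

Several questions remain open. The exponent $2/3$ in the number of edge states arises from eq.~(\ref{eq:balance}), which allows every resonance to amplify a transmitted channel. Is the true number only logarithmic at criticality? Can $\kappa$ be bounded for arbitrarily long cylinders? Most importantly, the method has yet to be implemented, to see whether it reaches the sizes at which power-law and marginal scaling can be told apart.

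\end{document}
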